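# A short proof of the persistence estimate for integrated stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Profeta and Simon proved that the integral of a strictly $\alpha$-stable Lévy process with positivity parameter $\rho$ stays negative up to time $t$ with probability of order $t^{-\rho/(1+\alpha(1-\rho))}$. We give a short proof of this two-sided estimate for all parameters and starting points. It rests on one contour rotation and one application of Dynkin's formula, and does not use the law of the hitting place.

## 1. Introduction

Let $S$ be a strictly $\alpha$-stable Lévy process started at $0$, with $\alpha\in(0,2]$ and $\rho=\mathbb P(S_1\ge0)$. Assume $\rho\in(0,1)$, that is, neither $S$ nor $-S$ is a subordinator. Under $\mathbb P_{(x,y)}$ let
$$L_t=y+S_t,\qquad X_t=x+\int_0^tL_s\,ds,\qquad T=\inf\{t>0:X_t=0\}.$$
We write $f\asymp g$ when $f/g$ stays between two positive constants in the indicated limit.

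**Theorem** (Profeta–Simon [6, Theorem A of the arXiv version]). *Suppose that $x<0$, or that $x=0$ and $y<0$. Then*
$$\mathbb P_{(x,y)}(T>t)\asymp t^{-\theta}\quad(t\to\infty),\qquad \theta=\frac{\rho}{1+\alpha(1-\rho)}.$$

### Previous work

The Brownian case goes back to McKean [5] and Goldman [3]. Simon [9] treated processes without negative jumps, with a logarithmic loss in the lower bound.

The simplest proof of the general theorem that I know of is the original one [6]. It computes the Mellin transform of the hitting place $L_T$ from conditionally convergent oscillatory integrals. It then continues this transform analytically and deduces the asymptotics of the density of $L_T$. Passing from $L_T$ to $T$ requires a Laplace inversion, the asymptotic analysis of another oscillatory integral, and a second analytic continuation.

The Mellin analysis of $L_T$ was extended to all starting points in [7]. Jabir and Profeta [4] later obtained exact persistence asymptotics by studying a reflected process and constructing the conditioned process. The excursion method of Berger, Béthencourt and Tardif [1] covers many additive functionals. However, it assumes that the underlying process cannot change sign without touching zero, which fails here when $\alpha<2$.

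### What is new

The contribution of this note is the proof. From [6] I take the idea of applying the Markov property at $T$ to the potential
$$u(y)=\text{const}\cdot\mathbb E_{(0,y)}\int_0^\infty e^{-t}X_t^{-\nu}\mathbf 1_{\{X_t>0\}}\,dt,$$
and of expressing $u$ through the characteristic function of $X_t$. There are two new observations.

1. Take $\nu=\alpha(1-\theta)/(1+\alpha)$, an endpoint excluded from the key lemma of [6]. Then, on each half-line, $u$ is the Laplace transform of an explicit *nonnegative* function (Lemma 1).
2. This positivity and Dynkin's formula show directly that $\mathbb E_{(0,-\varepsilon)}[1-e^{-T}]$ is comparable to $u(0)-u(-\varepsilon)$ (Lemma 2).

These two lemmas replace both the computation of the law of $L_T$ and the passage from $L_T$ to $T$. Every integral converges absolutely, and all pairs $(\alpha,\rho)$ are treated together. No result of the papers above is used. The law of $L_T$ and the sharper asymptotics of [4] are not reproved here.

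## 2. Notation and standard facts

We use only textbook facts about Lévy processes; see [2, 8]. Put $\hat\rho=1-\rho$. The admissible parameters satisfy $\alpha\rho\le1$ and $\alpha\hat\rho\le1$. For $t>0$, the law of $S_t$ has support $\mathbb R$. Set
$$\beta=\frac1{1+\alpha\hat\rho},\qquad \chi=\alpha\rho\beta=\alpha\theta .$$
Then $\beta,\chi,\theta\in(0,1)$ and $(1+\alpha)\beta=1+\chi$.

Multiplying $S$ by a positive constant does not affect the theorem. We may therefore normalize $S$ so that, for $\lambda>0$,
$$\mathbb E\,e^{i\lambda S_t}=e^{-(1+\alpha)t\,\psi(i\lambda)},\qquad\text{where }\ \psi(z)=e^{-i\pi\alpha\rho}z^\alpha .$$
Powers are principal unless stated otherwise. Note that $\operatorname{Re}\psi(i\lambda)=c_0\lambda^\alpha$, with $c_0=\cos(\pi\alpha(\rho-\frac12))>0$.

Let $A$ be the generator of $S$. Suppose that $\phi\in C^2(\mathbb R)$ and that $\phi,\phi',\phi''$ are bounded. Then $A\phi$ is bounded, and Dynkin's formula reads
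$$\mathbb E_{(x,y)}\big[e^{-T}\phi(L_T)\big]=\phi(y)+\mathbb E_{(x,y)}\int_0^Te^{-t}(A\phi-\phi)(L_t)\,dt. \tag{1}$$
Terms containing the factor $e^{-T}$ are taken to be zero on $\{T=\infty\}$, so we do not need to know in advance that $T$ is finite.

## 3. The potential

Let $f(v)=v^{\beta-1}$ for $v>0$ and $f(v)=0$ for $v\le0$. Define
$$u(y)=\frac{\pi}{\Gamma(\beta)^2}\,\mathbb E_{(0,y)}\int_0^\infty e^{-t}f(X_t)\,dt,\qquad y\in\mathbb R .$$

**Lemma 1.** *There are integrable functions $m_+,m_-\ge0$ on $(0,\infty)$ such that*
$$u(\pm y)=\int_0^\infty e^{-ry}\,m_\pm(r)\,dr\qquad(y\ge0), \tag{2}$$
*and, as $r\to\infty$,*
$$m_-(r)\sim\sin(\pi\chi)\,r^{-1-\chi},\qquad m_+(r)=O(r^{-1-\chi-\alpha}). \tag{3}$$

*Proof.* **Fourier inversion.** Under $\mathbb P_{(0,y)}$, the variable $Y=X_t/t$ equals $y+\int_0^t(1-s/t)\,dS_s$. Since $\int_0^t(1-s/t)^\alpha ds=t/(1+\alpha)$,
$$\mathbb E\,e^{i\lambda Y}=e^{i\lambda y-t\psi(i\lambda)}\qquad(\lambda>0).$$
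This characteristic function is integrable, so $Y$ has a density given by Fourier inversion. Recall that
$$\int_0^\infty v^{\beta-1}e^{-wv}\,dv=\Gamma(\beta)\,w^{-\beta}\qquad(\operatorname{Re}w>0). \tag{4}$$
By Fubini's theorem, for $\delta>0$,
$$\mathbb E\big[f(Y)e^{-\delta Y}\big]=\frac{\Gamma(\beta)}\pi\operatorname{Re}\int_0^\infty(\delta+i\lambda)^{-\beta}e^{i\lambda y-t\psi(i\lambda)}\,d\lambda .$$
Let $\delta\downarrow0$, using monotone convergence on the left and dominated convergence on the right. Then multiply by $t^{\beta-1}e^{-t}$, note that $t^{\beta-1}f(Y)=f(X_t)$, and integrate in $t$ using (4). Fubini's theorem applies because $\lambda^{-\beta}(1+c_0\lambda^\alpha)^{-\beta}$ is integrable. We obtain
$$u(y)=\operatorname{Im}\int_0^{i\infty}e^{yz}F(z)\,dz,\qquad F(z)=z^{-\beta}\big(1+\psi(z)\big)^{-\beta}. \tag{5}$$

**Rotation.** For $\operatorname{Im}z>0$ we have $\arg\psi(z)\in(-\pi\alpha\rho,\pi\alpha\hat\rho)\subset(-\pi,\pi)$. Hence $F$ is holomorphic in the upper half-plane, where
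$$|F(z)|\le G(|z|),\qquad G(r):=r^{-\beta}\,|1-r^\alpha|^{-\beta}.$$
Since $\beta<1<(1+\alpha)\beta$, the function $G$ is integrable on $(0,\infty)$, and $rG(r)\to0$ at both $0$ and $\infty$.

By Cauchy's theorem, the ray in (5) may therefore be turned through any quadrant of the upper half-plane in which $|e^{yz}|\le1$. By dominated convergence it may be turned all the way to the real axis. We turn it to the positive axis when $y\le0$, and to the negative axis when $y\ge0$.

For $r>0$, $r\ne1$, the boundary values of $F$ are
$$F(r)=r^{-\beta}\big(1+r^\alpha e^{-i\pi\alpha\rho}\big)^{-\beta},\qquad
F(-r)=e^{-i\pi\beta(1+\alpha\hat\rho)}\,r^{-\beta}\big(r^\alpha+e^{-i\pi\alpha\hat\rho}\big)^{-\beta}.$$
Here the arguments of both parentheses are taken in $[-\pi,0]$. The second formula comes from factoring $e^{i\pi\alpha\hat\rho}$ out of $1+\psi(-r)=1+r^\alpha e^{i\pi\alpha\hat\rho}$, whose argument lies in $[0,\pi\alpha\hat\rho]$.

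Our choice of $\beta$ makes the phase $e^{-i\pi\beta(1+\alpha\hat\rho)}$ equal to $-1$, which cancels the sign in $dz=-dr$. Thus (2) holds with
$$m_-(r)=r^{-\beta}\operatorname{Im}\Big[\big(1+r^\alpha e^{-i\pi\alpha\rho}\big)^{-\beta}\Big],\qquad
m_+(r)=r^{-\beta}\operatorname{Im}\Big[\big(r^\alpha+e^{-i\pi\alpha\hat\rho}\big)^{-\beta}\Big].$$
Both square brackets have argument in $[0,\pi\beta]$, so $0\le m_\pm\le G$. Factoring out $r^\alpha$ gives
$$r^{1+\chi}m_-(r)=\operatorname{Im}\Big[\big(r^{-\alpha}+e^{-i\pi\alpha\rho}\big)^{-\beta}\Big]\to\sin(\pi\chi),$$
$$r^{1+\chi}m_+(r)=\operatorname{Im}\Big[\big(1+r^{-\alpha}e^{-i\pi\alpha\hat\rho}\big)^{-\beta}\Big]=O(r^{-\alpha}).$$
This proves (3). ∎

## 4. The Laplace transform of $T$

**Lemma 2.** *As $\varepsilon\downarrow0$, we have $\mathbb E_{(0,-\varepsilon)}[1-e^{-T}]\asymp\varepsilon^\chi$.*

*Proof.* We work under $\mathbb P_{(0,-\varepsilon)}$. By right-continuity of $L$, we have $T>0$ and $X<0$ on $(0,T)$. So on $\{T<\infty\}$, the left derivative $L_{T-}$ of $X$ at $T$ is nonnegative. Since $X$ is continuous and $\mathbb P(X_t=0)=0$ for every $t>0$, the compensation formula shows that $L$ almost surely does not jump at a zero of $X$. Hence $L_T\ge0$.

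As $f(X_t)=0$ for $t\le T$, the strong Markov property gives $u(-\varepsilon)=\mathbb E[e^{-T}u(L_T)]$. Subtracting this from $u(0)$ and using (2), we get
$$u(0)-u(-\varepsilon)=u(0)\,\mathbb E[1-e^{-T}]+\int_0^\infty\mathbb E\big[e^{-T}(1-e^{-rL_T})\big]\,m_+(r)\,dr. \tag{6}$$

The last integral is nonnegative. To bound it from above, let $\phi_r(v)=\tanh(rv)$. For $v\ge0$,
$$\phi_r(v)=(1-e^{-rv})\,\frac{1+e^{-rv}}{1+e^{-2rv}}\ge1-e^{-rv}.$$
Self-similarity gives $A\phi_r(v)=r^\alpha(A\phi_1)(rv)$, so $|A\phi_r|\le Kr^\alpha$ with $K=\|A\phi_1\|_\infty$. Since $\phi_r(-\varepsilon)<0$ and $|\phi_r|\le1$, formula (1) yields
$$\mathbb E\big[e^{-T}(1-e^{-rL_T})\big]\le\mathbb E\big[e^{-T}\phi_r(L_T)\big]\le(1+Kr^\alpha)\,\mathbb E[1-e^{-T}].$$
Inserting this in (6), we obtain
$$u(0)\,\mathbb E[1-e^{-T}]\;\le\;u(0)-u(-\varepsilon)\;\le\;C_0\,\mathbb E[1-e^{-T}], \tag{7}$$
where $C_0=u(0)+\int_0^\infty(1+Kr^\alpha)\,m_+(r)\,dr$. By Lemma 1, $C_0<\infty$ and $u(0)=\int_0^\infty m_-(r)\,dr>0$.

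Finally, Lemma 1 gives
$$u(0)-u(-\varepsilon)=\int_0^\infty(1-e^{-\varepsilon r})\,m_-(r)\,dr\asymp\varepsilon^\chi .$$
Indeed, for a fixed large $R$, the range $r\le R$ contributes $O(\varepsilon)=o(\varepsilon^\chi)$. By (3), the rest is comparable to $\varepsilon^\chi\int_{\varepsilon R}^\infty(1-e^{-s})s^{-1-\chi}\,ds\asymp\varepsilon^\chi$. Together with (7), this proves the lemma. ∎

## 5. Proof of the theorem

Let $D=\{x<0\}\cup\{x=0,\ y<0\}$. For $a\in D$ put
$$p_a(t)=\mathbb P_a(T>t)=\mathbb P_a\big(X<0\text{ on }(0,t]\big).$$
Order points coordinatewise. Comparison of paths and self-similarity give
$$p_a\ge p_b\ \text{ if }a\le b,\qquad\quad p_{(k^{1+\alpha}x,\,ky)}(t)=p_{(x,y)}(k^{-\alpha}t)\ \text{ for }k>0. \tag{8}$$

### The starting point $(0,-1)$

This step is a standard Tauberian argument. Write $p=p_{(0,-1)}$. By (8) and Lemma 2 with $\varepsilon=t^{-1/\alpha}$,
$$\int_0^\infty e^{-s}p(st)\,ds=\mathbb E_{(0,-\varepsilon)}[1-e^{-T}]\asymp t^{-\theta}\qquad(t\to\infty).$$
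Since $p$ is nonincreasing, the integral is at least $(1-e^{-1})p(t)$. As also $p\le1$, there is a constant $C$ such that $p(t)\le Ct^{-\theta}$ for all $t>0$.

Now split the integral at $s=\delta$. For some $c>0$ and all large $t$,
$$c\,t^{-\theta}\le\int_0^\delta C(st)^{-\theta}\,ds+p(\delta t)=\frac{C\delta^{1-\theta}}{1-\theta}\,t^{-\theta}+p(\delta t).$$
Fixing $\delta$ small enough gives $p(\delta t)\ge\frac c2t^{-\theta}$. Hence $p(t)\asymp t^{-\theta}$. By (8), the theorem holds for every starting point $(0,y)$ with $y<0$.

### All other starting points

As in [6], we use comparison of paths and the Markov property. The following elementary lemma replaces the support theorem for paths used there.

**Lemma 3.** *For every $a\in D$ there are $b\in(-\infty,0)^2$ and $c>0$ such that $p_a\ge c\,p_b$.*

*Proof.* It suffices to find $s>0$ with
$$\mathbb P_a(T>s,\ L_s<0)>0. \tag{9}$$
Indeed, $X_s<0$ on this event, so $c=\mathbb P_a(T>s,\ (X_s,L_s)\le b)$ is positive for $b=(-1/n,-1/n)$ with $n$ large. The Markov property and (8) then give $p_a(t)\ge p_a(s+t)\ge c\,p_b(t)$.

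Write $a=(x,y)$. If $y<0$, then (9) holds for small $s$ by right-continuity.

If $y\ge0$, then $x<0$, and we fix $h>0$ with $x+(y+1)h<0$. The event $\{S_h<-y-1\}$ has positive probability. On this event, right-continuity provides a rational $q\in[0,h)$ with $S_q>\sup_{[0,h]}S-1\ge-1$. For such a $q$,
$$\sup_{q\le v\le h}(S_v-S_q)\le1\qquad\text{and}\qquad S_h-S_q<-y.$$
By countability, these two inequalities hold with positive probability for some fixed $q$. Put $s=h-q$. By stationarity of increments, the event $\{\sup_{[0,s]}S\le1,\ S_s<-y\}$ has positive probability. On it, $L_s<0$ and $X\le x+(y+1)h<0$ throughout $[0,s]$. This proves (9). ∎

To finish the proof of the theorem, fix $a\in D$.

*Lower bound.* Take $b=(b_1,b_2)$ from Lemma 3. By (8),
$$p_a(t)\ge c\,p_b(t)\ge c\,p_{(0,b_2)}(t)\asymp t^{-\theta}.$$

*Upper bound.* Lemma 3 applied to $(0,-1)$ gives $b'=(b_1',b_2')\in(-\infty,0)^2$ with $p_{b'}(t)=O(t^{-\theta})$. For $k$ large enough, $(k^{1+\alpha}b_1',kb_2')\le a$. By (8),
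$$p_a(t)\le p_{b'}(k^{-\alpha}t)=O(t^{-\theta}).$$
The theorem is proved. ∎
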